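# SMALL EIGENVALUES AND LOSS OF MEMORY OF REVERSIBLE DIFFUSIONS IN LARGE VOLUMES: AN INTEGRAL TEST

Claude

*Autonomous unpublished manuscript*

We study metastability of the reversible diffusion

$$dX_t=-\nabla F(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t$$

at fixed $\varepsilon>0$, when $X$ has a component at every site of a large set $\Lambda\subset\mathbb Z^d$, $d\ge2$, and $F$ is an arbitrary sum of bounded finite-range terms. Let $s(t)$ be the equilibrium mutual information per site between $X_0$ and $X_t$. It measures the entropy of the metastable states that outlive $t$. We prove the sum rule $\int_1^\infty s(\exp\ell^{d-1})\,d\ell\le C$, uniformly in $\Lambda$ and $F$. Conversely, every nonincreasing integrable function of $\ell$ is eventually a lower bound for the integrand, for a single interaction on $\mathbb Z^d$. In particular, a short-range system can forget as slowly as $1/\log t$ if and only if $d\ge3$. We also determine the largest possible number of eigenvalues of the generator below a small $\lambda$: its logarithm has the exact order $|\Lambda|(\log 1/\lambda)^{-1/(d-1)}$.

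## Contents

1. Introduction
2. A priori bounds
3. The sum rule
4. Potentials with local repair
5. Small eigenvalues and slow loss of memory

**1. Introduction.** This paper concerns the long-time behavior of the diffusion

$$(1.1)\qquad dX_t=-\nabla F(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t$$

and the spectrum near zero of the operator

$$(1.2)\qquad L_\varepsilon\equiv-\varepsilon\Delta+\nabla F\cdot\nabla$$

on $L^2(\mu)$, where $\mu$ is the probability measure with density proportional to $e^{-F/\varepsilon}$. The noise $\varepsilon$ is fixed and the number of degrees of freedom is large. We ask how many metastable states a system with short-range interactions can have, and how long they can live.

For a fixed generic $F$ and $\varepsilon\downarrow0$ the answer is given by Eckhoff [11], by Bovier, Gayrard and Klein [6] and by Helffer, Klein and Nier [15]. Each local minimum carries one metastable state and one exponentially small eigenvalue, whose inverse is the lifetime of the state. This description does not extend to large volumes at fixed temperature. There may be exponentially many local minima, most of them irrelevant, and no gap need separate the slow modes from the fast ones. Building on [14], Biroli and Kurchan [5] therefore proposed to count the states of lifetime at least $t$ by $\operatorname{Tr}e^{-tL_\varepsilon}$. Fraenkel, Kurchan and Levine [12] measure the entropy of these states in equilibrium by the information shared by snapshots taken at different times. The relation between this *configurational entropy* and the time scale has been a central question in the theory of glasses since Adam and Gibbs [1].

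Entropy arguments going back to Holley [16] show that an extensive configurational entropy cannot persist forever on $\mathbb Z^d$. Read [20] bounds the entropy of pure states by a surface term, and Montanari and Semerjian [19] relate relaxation times to static lengths. The closest quantitative results come from the theory of memories, starting with the storage bound of Bravyi, Poulin and Terhal [7]. Douglas and Mghirbi [9], and the earlier work reviewed in Section 1 of [9], bound by inverse powers of $\log t$ the density of information that a local system can keep. That earlier work also gives classical Hamiltonians on a cube of side $M$ whose memory time has logarithm $M^{d-1}$, up to logarithmic factors. Following [3], Yuan [23] constructs quantum memories that are optimal up to such factors. We therefore claim no novelty for the exponent $d-1$ alone. Our main result is a necessary and sufficient condition on the whole decay profile. It requires an upper bound that couples all time scales, and a construction that loses no logarithm.

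The upper bound rests on the following observation. By time $\exp(C\ell^{d-1})$, blocks of side $\ell$ are in equilibrium with their surroundings. Whatever $X_t$ still knows about $X_0$ can then be read from *any* grid of mesh $\ell$, so it is information common to two shifted grids. This is a static quantity, and it telescopes over dyadic $\ell$. A one-dimensional relative of the argument is the representation of the excess entropy as a series [8]. For the converse we lay out an expander code [21] in a cube, as in [17], and protect its wires by a hierarchy of checks, as in [13, 3, 23]. The checks occupy a summable fraction of the space, an idea also used in [22].

We now fix the setting. Let $d\ge2$, let $\Lambda\subset\mathbb Z^d$ be finite and let $\mathbb T\equiv\mathbb R/2\pi\mathbb Z$. The state space is $(\mathbb T^m)^\Lambda$, with points $\theta=(\theta_x)_{x\in\Lambda}$. Distances between sites are taken in the supremum norm.

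ASSUMPTION 1.1. $F=\sum_{x\in\Lambda}F_x$, where $F_x$ is smooth, depends only on the spins $\theta_y$ with $|y-x|\le r$, and satisfies $|F_x|\le b$ and $|\nabla F_x|\le b$. Here $m,r\in\mathbb N$ and $b>0$ are fixed.

Nothing is assumed about critical points, symmetries or phase transitions. Let $p_t$ be the kernel of $P_t\equiv e^{-tL_\varepsilon}$ with respect to $\mu$. For the stationary process, with $I$ denoting mutual information, put

$$(1.3)\qquad s_\Lambda(t)\equiv\frac{I(X_0;X_t)}{|\Lambda|}=\frac1{|\Lambda|}\iint p_t\log p_t\,d\mu\,d\mu .$$

This function is nonincreasing. If by time $t$ the process has equilibrated within its metastable state without leaving it, then $|\Lambda|s_\Lambda(t)$ is the Shannon entropy of the weights of the states. Jensen's inequality gives $|\Lambda|s_\Lambda(t)\le\log\operatorname{Tr}e^{-2tL_\varepsilon}$.

An *interaction* is a family $(F_x)_{x\in\mathbb Z^d}$ with the properties in Assumption 1.1. It defines a potential on $\Lambda_N\equiv\{1,\dots,N\}^d$ by summing over $x\in\Lambda_N$ and setting the outside spins to zero. We then write $s(t)\equiv\liminf_{N\to\infty}s_{\Lambda_N}(t)$.

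Our first result is a sum rule, valid at every temperature.

THEOREM 1.2. *Under Assumption 1.1 there is $C\equiv C(d,m,r,b,\varepsilon)$ such that*

$$(1.4)\qquad\int_1^\infty s_\Lambda(\exp\ell^{d-1})\,d\ell\le C.$$

The second result shows that there is no other obstruction to slow decay.

THEOREM 1.3. *There are $m$, $b$ and $\varepsilon_0>0$, depending only on $d$, with the following property. For every nonincreasing integrable $\varphi:[1,\infty)\to[0,\infty)$ there are an interaction of range $r=1$ and a number $\ell_1$ such that*

$$(1.5)\qquad s(\exp\ell^{d-1})\ge\varphi(\ell)\qquad\text{for all }\ell\ge\ell_1,\ \varepsilon\le\varepsilon_0 .$$

Fatou's lemma and the substitution $t=\exp\ell^{d-1}$ turn the two theorems into an integral test.

COROLLARY 1.4. *Let $\psi:[e,\infty)\to[0,\infty)$ be nonincreasing. There are an interaction and an $\varepsilon>0$ with $s(t)\ge\psi(t)$ for all large $t$ if and only if*

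$$(1.6)\qquad\int_e^\infty\psi(t)\,(\log t)^{1/(d-1)}\,\frac{dt}{t\log t}<\infty .$$

Thus $(\log t)^{-1/(d-1)}(\log\log t)^{-a}$ is an eventual lower bound for some system exactly when $a>1$, and $1/\log t$ is one exactly when $d\ge3$.

The sum rule also contains an inequality of Adam–Gibbs type. If an entropy $\Sigma$ per site survives until time $\tau\ge e$, then $\log\tau\le(1+C/\Sigma)^{d-1}$. Proposition 5.2 shows that this order is attained. For $d=2$ it is the relation $\log\tau\asymp1/\Sigma$ proposed in [1]. By (1.6), however, no single planar system obeys this relation on all time scales.

Our last result is the spectral counterpart. Let $\mathcal N_\Lambda(\lambda)$ be the number of eigenvalues of $L_\varepsilon$ in $[0,\lambda]$, counted with multiplicity.

THEOREM 1.5. (i) *Under Assumption 1.1 there is $C\equiv C(d,m,r,b,\varepsilon)$ such that for $0<\lambda\le1/2$,*

$$(1.7)\qquad\log\mathcal N_\Lambda(\lambda)\le1+C|\Lambda|(\log1/\lambda)^{-1/(d-1)}.$$

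(ii) *Let $m,b,\varepsilon_0$ be as in Theorem 1.3. There is $c\equiv c(d)>0$ such that for all large $N$ and all $\lambda\in[\exp(-cN^{d-1}),N^{-d}]$ some potential on $\Lambda_N$ satisfies Assumption 1.1 with $r=1$ and*

$$(1.8)\qquad\log\mathcal N_{\Lambda_N}(\lambda)\ge c|\Lambda_N|(\log1/\lambda)^{-1/(d-1)}\qquad\text{for all }\varepsilon\le\varepsilon_0 .$$

The lower end of the range in (ii) is natural: by Lemma 2.1 no nonzero eigenvalue lies below $\exp(-CN^{d-1})$.

REMARK. The upper bounds apply to all models, ordered or disordered. The interactions in the lower bounds are designed for the purpose and are not translation invariant. We do not know whether translation-invariant interactions can come equally close to the borderline (1.6).

The paper is organized as follows. Section 2 collects entropy and heat kernel bounds and proves Theorem 1.5(i). Section 3 proves the sum rule. In Section 4 we construct potentials whose isolated defects can be repaired locally. In Section 5 we identify their metastable states and prove Theorems 1.3 and 1.5(ii).

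**2. A priori bounds.** In this section and the next, $C$ denotes constants depending only on $d,m,r,b,\varepsilon$. For $A\subset\Lambda$ we write $\nu_A$ for the marginal of a measure $\nu$ and $\mathrm{Leb}_A$ for normalized Lebesgue measure. Assumption 1.1 gives $|\nabla_xF|\le C$ at every site, and

$$(2.1)\qquad e^{-C|A|}\le d\mu_A/d\mathrm{Leb}_A\le e^{C|A|}.$$

2.1. *Logarithmic Sobolev inequalities.* For $\nu=f\mu$ let

$$H(\nu|\mu)\equiv\int f\log f\,d\mu,\qquad J(\nu|\mu)\equiv\int|\nabla f|^2/f\,d\mu .$$

We say that $\mu$ satisfies $\mathrm{LS}(\kappa)$ if $H(\nu|\mu)\le\kappa J(\nu|\mu)$ for all $\nu$. We use three standard facts from [2], Chapter 5. Lebesgue measure on $\mathbb T$ satisfies $\mathrm{LS}(\kappa)$ for some $\kappa$. The property passes to products with the same constant. Multiplying the density by $e^V$ and normalizing multiplies the constant by at most $e^{\operatorname{osc}V}$.

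The next bound is classical; compare [18].

LEMMA 2.1. *Let $B\subset\Lambda$ be contained in a cube whose side $\ell$ is a power of two. The conditional law under $\mu$ of $\theta_B$, given the other spins, satisfies $\mathrm{LS}(\kappa_\ell)$ with $\kappa_\ell\equiv\exp(C\ell^{d-1})$.*

PROOF. Let $\kappa(\ell)$ be the best constant valid for all such $B$ and all energies that are sums of terms of range $r$ bounded by $b$, one term per site of $\mathbb Z^d$. Then $\kappa(1)\le C$. Cut the cube into $2^d$ equal subcubes and delete the terms that depend on more than one of them. At most $C\ell^{d-1}$ terms are deleted, and what remains is a product measure. Hence $\kappa(\ell)\le e^{C\ell^{d-1}}\kappa(\ell/2)$. Since $d\ge2$, iteration proves the claim. □

Let $\ell_0$ be the least power of two with $\ell_0\ge8r$. For dyadic $\ell\ge\ell_0/2$ and $z\in\mathbb Z^d$ define the grid

$$(2.2)\qquad\Gamma(\ell,z)\equiv\{x\in\Lambda\mid x_i-z_i\in\{0,\dots,2r-1\}\bmod\ell\text{ for some }i\}.$$

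We denote by $\langle\cdot\rangle$ the average over $z$ modulo $\ell$. Clearly $\langle|\Gamma(\ell,z)|\rangle\le C|\Lambda|/\ell$.

LEMMA 2.2. *Let $\nu=f\mu$ be a probability measure with $f$ smooth and positive. For $\Gamma=\Gamma(\ell,z)$ and every $A\subset\Lambda$,*

$$(2.3)\qquad H(\nu|\mu)-H(\nu_\Gamma|\mu_\Gamma)\le\kappa_\ell J(\nu|\mu),$$

$$(2.4)\qquad H(\nu_A|\mu_A)\le C|A|+CJ(\nu|\mu).$$

PROOF. The set $\Lambda\setminus\Gamma$ splits into blocks, each contained in a cube of side $\ell$, and no $F_x$ depends on two of them. Given $\theta_\Gamma$, the measure $\mu$ is therefore a product, and it satisfies $\mathrm{LS}(\kappa_\ell)$. The left-hand side of (2.3) is the mean relative entropy of the conditional laws given $\theta_\Gamma$, so (2.3) follows.

By (2.1), convexity of relative entropy and the inequality for $\mathrm{Leb}_A$,

$$H(\nu_A|\mu_A)\le C|A|+\int H\big(\nu(\,\cdot\,|\theta_{\Lambda\setminus A})\,\big|\,\mathrm{Leb}_A\big)\,d\nu\le C|A|+C\int|\nabla_A\log(fe^{-F/\varepsilon})|^2d\nu .$$

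Since $|\nabla_AF|^2\le C|A|$, this gives (2.4). □

2.2. *The heat kernel.* Let $\mathcal E(g)\equiv\varepsilon\int|\nabla g|^2d\mu$ be the Dirichlet form.

LEMMA 2.3. *For all $t\ge2$,*

$$(2.5)\qquad\log\sup p_t\le C|\Lambda|(\log t)^{-1/(d-1)}.$$

PROOF. Since $|\nabla F|^2\le C|\Lambda|$, the Girsanov density of (1.1) on $[0,1]$ with respect to the driftless process has second moment at most $e^{C|\Lambda|}$. The transition density of the driftless process at time one is at most $e^{C|\Lambda|}$. The Cauchy–Schwarz inequality and (2.1) give $\|P_1\|_{2\to\infty}\le e^{C|\Lambda|}$. Applying this to $|g|^{q/2}$ and using Jensen's inequality, we get $\|P_1\|_{q\to\infty}\le e^{C|\Lambda|/q}$ for $q\ge2$.

Fix a dyadic $\ell\ge\ell_0$ and a grid with $|\Gamma|\le C|\Lambda|/\ell$. Adding (2.3) and (2.4) with $A=\Gamma$ yields

$$\operatorname{Ent}_\mu(g^2)\le2\alpha\,\mathcal E(g)+D\|g\|_2^2,\qquad\alpha\equiv C\kappa_\ell,\quad D\equiv C|\Lambda|/\ell .$$

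By Gross's theorem ([2], Section 5.2), this inequality implies $\|P_u\|_{2\to q}\le e^{D/2}$ for $q=1+e^{2u/\alpha}$. For $u=\alpha\log\ell$ we obtain

$$\sup p_{2u+2}=\|P_{u+1}\|_{2\to\infty}^2\le e^{C|\Lambda|/\ell}.$$

Now $2u+2\le\exp(C\ell^{d-1})$, and $\sup p_t$ is nonincreasing in $t$. Given $t$, choose the largest $\ell$ with $\exp(C\ell^{d-1})\le t$. If there is none, then $t$ is bounded and the estimate $\sup p_2\le e^{C|\Lambda|}$ suffices. □

PROOF OF THEOREM 1.5(i). We have $\mathcal N_\Lambda(\lambda)\le e\operatorname{Tr}P_{1/\lambda}\le e\sup p_{1/\lambda}$. Apply (2.5). □

**3. The sum rule.** Let $U\equiv X_0$ and $Y\equiv X_t$ for the stationary process. Put $\nu^U\equiv p_t(U,\cdot)\mu$ and

$$I(t)\equiv\mathbb EH(\nu^U|\mu)=I(U;Y),\qquad J(t)\equiv\mathbb EJ(\nu^U|\mu).$$

Then $I'(t)=-\varepsilon J(t)$, and $I(2)\le C|\Lambda|$ by (2.5). Taking expectations in Lemma 2.2 gives

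$$(3.1)\qquad I(U;Y\,|\,Y_\Gamma)\le\kappa_\ell J(t),\qquad I(U;Y_A)\le C|A|+CJ(t).$$

We introduce the static quantities

$$S(A)\equiv-H(\mu_A|\mathrm{Leb}_A),\qquad G(\ell)\equiv\frac{\ell}{|\Lambda|}\langle S(\Gamma(\ell,z))\rangle .$$

By (2.1), $-C|A|\le S(A)\le0$. Hence $-C\le G(\ell)\le0$ for all dyadic $\ell\ge\ell_0/2$.

LEMMA 3.1. *For dyadic $\ell\ge\ell_0$ and $t>0$,*

$$(3.2)\qquad\ell\,s_\Lambda(t)\le2\big(G(\ell)-G(\ell/2)\big)+\frac C\ell+C\ell\kappa_\ell\frac{J(t)}{|\Lambda|}.$$

PROOF. Let $\Gamma\equiv\Gamma(\ell,z)$, let $\Gamma'\equiv\Gamma(\ell,z+(\ell/2,\dots,\ell/2))$ and let $\Xi\equiv\Gamma\cap\Gamma'$. Then $\Gamma\cup\Gamma'=\Gamma(\ell/2,z)$. A site of $\Xi$ satisfies conditions on two different coordinates, so $\langle|\Xi|\rangle\le C|\Lambda|/\ell^2$.

The chain rule gives

$$(3.3)\qquad I(U;Y)=I(U;Y_\Xi)+I(U;Y_{\Gamma\setminus\Xi}\,|\,Y_\Xi)+I(U;Y\,|\,Y_\Gamma).$$

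We bound the middle term by adjoining $Y_{\Gamma'\setminus\Xi}$ to $U$ and using the chain rule again:

$$(3.4)\qquad\begin{aligned}I(U;Y_{\Gamma\setminus\Xi}\,|\,Y_\Xi)&\le I(Y_{\Gamma'\setminus\Xi};Y_{\Gamma\setminus\Xi}\,|\,Y_\Xi)+I(U;Y_{\Gamma\setminus\Xi}\,|\,Y_{\Gamma'})\\&\le S(\Gamma)+S(\Gamma')-S(\Gamma\cup\Gamma')-S(\Xi)+I(U;Y\,|\,Y_{\Gamma'}).\end{aligned}$$

The second line uses that $Y$ has law $\mu$. Insert (3.4) into (3.3), and apply (3.1) and $-S(\Xi)\le C|\Xi|$. This gives

$$I(t)\le S(\Gamma)+S(\Gamma')-S(\Gamma(\ell/2,z))+C|\Xi|+C\kappa_\ell J(t).$$

Average over $z$ and multiply by $\ell/|\Lambda|$. □

PROOF OF THEOREM 1.2. Put $t_\ell\equiv2+\ell^2\kappa_\ell$. Since $\varepsilon\int_2^\infty J(t)\,dt\le I(2)\le C|\Lambda|$, there is $t\in[2,t_\ell]$ with $J(t)\le C|\Lambda|/(\ell^2\kappa_\ell)$. Apply (3.2) at this time. As $s_\Lambda$ is nonincreasing,

$$\ell\,s_\Lambda(t_\ell)\le2\big(G(\ell)-G(\ell/2)\big)+C/\ell .$$

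Since $G$ is bounded, summation over dyadic $\ell\ge\ell_0$ gives $\sum_\ell\ell\,s_\Lambda(t_\ell)\le C$.

Choose $C_1\ge1$ with $t_\ell\le\exp((C_1\ell)^{d-1})$ for all $\ell$. The part of the integral (1.4) over $[C_1\ell,2C_1\ell]$ is at most $C_1\ell\,s_\Lambda(t_\ell)$. On $[1,C_1\ell_0]$ the integrand is at most $s_\Lambda(2)\le C$. □

**4. Potentials with local repair.** From now on constants depend only on $d$, unless stated otherwise. Let $M$ be a large power of two and $\mathbb L\equiv(\mathbb Z/M\mathbb Z)^d$. We write $B(z,a)$ for the set of sites within distance $a$ of $z$, and $|\xi|$ for the number of nonzero entries of a binary vector $\xi$.

4.1. *Parity systems.* A *parity system* consists of bits and checks, each attached to a site of $\mathbb L$. At most $K$ bits and $K$ checks are attached to any site. A check is a set of at most $K$ bits, attached within distance one of the site of the check. Thus a bit belongs to at most $K'\equiv3^dK$ checks.

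A configuration $\sigma$ assigns an element of $\mathbb F_2$ to each bit. It *violates* a check if its sum over the check is $1$. The set $D(\sigma)$ of *defects* consists of the sites that carry a violated check. If $D(\sigma)=\varnothing$, we call $\sigma$ a *codeword*.

Give each bit $v$ an angle $\theta_v\in\mathbb T$, and define

$$(4.1)\qquad F(\theta)\equiv-\sum_{\text{checks }c}\ \prod_{v\in c}\cos\theta_v+(4K'+2)\sum_v\sin^2\theta_v .$$

Folding each coordinate circle in half maps $\mathbb L$ into a cube of side $M$. This map is at most $2^d$-to-one and does not increase distances. After adding angles on which $F$ does not depend, we may therefore regard (4.1) as a potential on that cube. It satisfies Assumption 1.1 with $r=1$, $m=2^dK$ and $b\equiv b(d,K)$.

Put $\sigma_v(\theta)=0$ if $\cos\theta_v>0$, and $\sigma_v(\theta)=1$ otherwise. Call $v$ *loose* if $|\cos\theta_v|<1/2$.

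LEMMA 4.1. *For every $p>0$ there is $\varepsilon_0\equiv\varepsilon_0(d,K,p)$ such that for $\varepsilon\le\varepsilon_0$, every set $V$ of bits and every set $T$ of sites,*

$$\mu(\text{all }v\in V\text{ are loose})\le p^{|V|},\qquad\mu(T\subset D(\sigma))\le p^{|T|}.$$

PROOF. Given the other angles, $\theta_v$ has density proportional to $\exp((h\cos\theta_v-(4K'+2)\sin^2\theta_v)/\varepsilon)$, where $|h|\le K'$. The sets $\{\sin^2>3/4\}$ and $\{\sin^2\le1/4\}$ have the same length. Comparing them shows that $v$ is loose with conditional probability at most $e^{-1/\varepsilon}$. Hence all bits of $V$ are loose with probability at most $e^{-|V|/\varepsilon}$.

Given all the moduli $|\cos\theta_v|$, the law of $\sigma$ is proportional to $\exp\sum_cj_c\chi_c(\sigma)$. Here $\chi_c\equiv\prod_{v\in c}(-1)^{\sigma_v}$ and $j_c\equiv\varepsilon^{-1}\prod_{v\in c}|\cos\theta_v|\ge0$. Fix a set $\mathcal S$ of checks. The function $R\equiv\exp\sum_{c\notin\mathcal S}j_c\chi_c$ is a combination of characters with nonnegative coefficients, so

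$$\sum_\sigma R\prod_{c\in\mathcal S}(1-\chi_c)\le\sum_\sigma R\prod_{c\in\mathcal S}(1+\chi_c).$$

The conditional probability that all checks in $\mathcal S$ are violated is therefore at most

$$\prod_{c\in\mathcal S}e^{-2j_c}\le\prod_{c\in\mathcal S}\Big(e^{-2^{1-K}/\varepsilon}+\sum_{v\in c}\mathbb 1_{\{v\text{ loose}\}}\Big).$$

Expand the product. A term with $i$ indicator factors involves at least $i/K'$ distinct bits. The expectation is thus at most $(e^{-2^{1-K}/\varepsilon}+Ke^{-1/(K'\varepsilon)})^{|\mathcal S|}$. Finally, there are at most $K^{|T|}$ ways to choose one check at each site of $T$. □

4.2. *A planar network.* Let $E$ be a vector space over $\mathbb F_2$. A *network over $E$* is a two-dimensional discrete torus whose edges carry symbols from $E$. Its sites are called *cells*, and each cell has one of four types. A cell is *satisfied* if the symbols $h,h',v,v'$ on its west, east, south and north edges obey the relation of its type:

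$$(4.2)\qquad\begin{aligned}\times&:\ h'=h,\ \ v'=v; &\qquad\uparrow&:\ h'=h,\ \ v'=v+h;\\ \rightarrow&:\ h'=h+v,\ \ v'=v; &0&:\ h=h'=v=v'=0.\end{aligned}$$

These relations are linear and share the following property.

(P) *A solution vanishes as soon as one of $h,h'$ and one of $v,v'$ vanish.*

The *pattern* of type $\tau$ and size $q$ is a square of cells with rows and columns numbered $0,\dots,q+1$. Those numbered $0$ and $q+1$ are *marginal*. The four corners have type $0$. The other cells of the marginal columns have type $\uparrow$, and the other cells of the marginal rows have type $\rightarrow$. Of the remaining $q^2$ cells, those on the diagonal have type $\tau$ and all others have type $\times$.

Write $\mathbf h,\mathbf h',\mathbf v,\mathbf v'\in E^q$ for the boundary symbols of the nonmarginal rows and columns. We call the boundary symbols *balanced* if they vanish on the marginal rows and columns and each of these four tuples has sum zero.

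LEMMA 4.2. (i) *Boundary symbols extend to symbols satisfying all cells of the pattern if and only if they are balanced and $(\mathbf h_i,\mathbf h'_i,\mathbf v_i,\mathbf v'_i)$ obeys the relation $\tau$ for every $i$.*

(ii) *If the boundary symbols are balanced and all cells other than a cell $z$ are satisfied, then $z$ is satisfied.*

PROOF. The nonmarginal rows and columns carry their boundary symbols unchanged to the diagonal. Each marginal row or column starts from zero, adds up one of the four tuples and must end with zero. This proves (i).

For (ii), let $h,h',v,v'$ be the symbols at $z$. If $z$ is one of the $q$ cells of type $\tau$ on the diagonal, then by balance its quadruple is the sum of the other $q-1$ diagonal quadruples. It therefore obeys $\tau$. If $z$ is a corner, its two outer symbols vanish by hypothesis. Each inner symbol is the sum of one of the four tuples, so it vanishes too.

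In the remaining cases put $e\equiv h+h'$ if $z$ lies in a nonmarginal row, and $e\equiv0$ otherwise. Define $e'$ in the same way from $v+v'$ and the column of $z$. The sum of the $q$ diagonal quadruples obeys $\tau$. By balance, its horizontal entries are $e$ and $0$ in some order, and its vertical entries are $e'$ and $0$. Property (P) gives $e=e'=0$. This settles the case in which $z$ has type $\times$.

If $z$ lies in column $0$ and row $i$, we have shown that $h'=h$. Moreover $v+v'=\sum_{j\ne i}\mathbf h_j=\mathbf h_i=h$, so $z$ is satisfied. The other three margins are treated in the same way. □

A *block* of type $\tau$ is a square of side $2q+4$ in which two patterns of type $\tau$ are interleaved. One occupies the cells with both coordinates even, and the other those with both coordinates odd. The *mixed* cells have type $\times$. By Lemma 4.2(i), a block acts like a single cell of type $\tau$ over the space

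$$E^+\equiv\Big\{(\mathbf u,\mathbf u')\in E^q\times E^q\ \Big|\ \sum\mathbf u_i=\sum\mathbf u'_i=0\Big\}.$$

We iterate this construction with sizes $q_j\equiv2^{j+3}-2$. Put $E_0\equiv\mathbb F_2$ and $w_0\equiv1$. For $j\ge1$ let $E_j\equiv E_{j-1}^+$, formed with $q=q_j$, and let $w_j\equiv2^{j+4}w_{j-1}$. Define

$$(4.3)\qquad k_*\equiv\min\{k\mid(3/2)^k\ge d\log M\},\qquad w\equiv w_{2k_*}.$$

Then $\log w=O((\log\log M)^2)$. In particular $w=M^{o(1)}$, and $w$ divides $M$.

Start at level $2k_*$ with a torus of side $M/w$ whose cells all have type $\times$. Pass from level $j$ to level $j-1$ by replacing each cell by the block of its type with $q=q_j$. The result at level $0$ is a network $\mathcal W$ over $\mathbb F_2$ on $(\mathbb Z/M\mathbb Z)^2$.

A cell of level $j$ corresponds to a square of side $w_j$ in $\mathcal W$, called a *$j$-square*. Induction on $j$ gives the following fact.

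(Q) *The boundary bits of a $j$-square extend to bits satisfying all its cells if and only if they form four elements of $E_j\subset\mathbb F_2^{w_j}$ obeying the relation of its type.*

Call a row or column of $\mathcal W$ *free* if at each level $j$ its number in its pattern belongs to $\{1,\dots,q_j-1\}$. Free rows and free columns have the same set $\mathcal I\subset\mathbb Z/M\mathbb Z$ of coordinates, and

$$|\mathcal I|=M\prod_{j=1}^{2k_*}(1-6\cdot2^{-j-4})\ge M/2 .$$

LEMMA 4.3. (i) *At each cell of a free row the relation includes $h'=h$. At each cell of a free column it includes $v'=v$. Any assignment of constant values to the free rows and columns extends to bits satisfying all cells of $\mathcal W$.*

(ii) *Let $j<2k_*$ and let $Q$ be a $2\times2$ array of $j$-squares. Suppose that all cells outside $Q$ within distance $2w_{j+1}$ of $Q$ are satisfied. Then the bits on the edges inside $Q$ can be changed so that all cells of $Q$ are satisfied.*

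PROOF. In a block of type $\times$ or $\uparrow$, a nonmarginal row meets only cells of these two types. By induction the same holds for a free row of $\mathcal W$. For columns replace $\uparrow$ by $\rightarrow$. The entries at the free positions parametrize $E_{2k_*}$. The last claim in (i) therefore follows from (Q), since all cells of level $2k_*$ have type $\times$.

For (ii), property (Q) lets us work in the network of level $j$. There $Q$ is a $2\times2$ square of cells, and its eight outer edges carry symbols from $E_j$. All cells outside $Q$ are satisfied in the blocks that meet $Q$ and in the blocks adjacent to these.

Two cells of $Q$ are mixed. Each of them has one horizontal and one vertical edge inside $Q$, and these four edges are distinct. Choose the symbols on them so that both mixed cells are satisfied. The even patterns near $Q$ now form a network in which only the even cell $z$ of $Q$ can fail. The four patterns adjacent to that of $z$ are satisfied, so by Lemma 4.2(i) the pattern of $z$ has balanced boundary symbols. By Lemma 4.2(ii), $z$ is satisfied. The odd cell is treated in the same way. Finally use (Q) to fill in the four $j$-squares. □

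4.3. *Wiring.* Put $\mathcal P\equiv\mathcal I^{d-1}$ and $n\equiv|\mathcal P|$, so that $(M/2)^{d-1}\le n\le M^{d-1}$. Permutations of $\mathcal P$ act on $\mathbb F_2^{\mathcal P}$ by permuting coordinates. We need the standard existence of an expander code; compare [21].

LEMMA 4.4. *Let $\gamma\equiv10^{-5}$. There are permutations $\pi_1,\dots,\pi_{10}$ of $\mathcal P$ such that the map*

$$\mathsf A:\mathbb F_2^{2n}\to\mathbb F_2^n,\qquad\mathsf A(\xi^1,\xi^2)\equiv\sum_{i\le5}\pi_i\xi^1+\sum_{i>5}\pi_i\xi^2,$$

*satisfies $|\mathsf A\xi|\ge|\xi|$ whenever $|\xi|\le\gamma n$.*

PROOF. Choose the permutations independently and uniformly. Fix $\xi$ with $1\le j\equiv|\xi|\le\gamma n$ and reveal the $5j$ images of its support one at a time. Each image repeats an earlier one with conditional probability at most $10j/n$. If there are at most $2j$ repetitions, then at least $j$ points are hit exactly once, and $|\mathsf A\xi|\ge j$. The total probability of failure is at most

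$$\sum_{1\le j\le\gamma n}(2en/j)^j\,2^{5j}\,(10j/n)^{2j}\le\sum_{j\ge1}(6400e\gamma)^j<1.\qquad\square$$

Every permutation of $\mathcal I^{d-1}$ is a product of $2d-3$ permutations, each of which changes only one coordinate [4]. Indeed, by König's edge-coloring theorem a permutation of a product of two sets factors into three permutations, which change only the first, the second and the first coordinate respectively. One then iterates on the middle factor.

We now build the parity system. For $2\le i\le d$, an *$i$-sheet* consists of a copy of $\mathcal W$ in every plane of $\mathbb L$ parallel to $e_1$ and $e_i$, with rows parallel to $e_1$. The bit on the edge from $x$ to $x+e_k$ is attached to $x$. The checks are the equations (4.2), attached to their cells. Different sheets have different bits.

Free rows and columns are called *wires*. A *bundle* consists of the $n$ wires of a $2$-sheet that lie on the lines $(\mathbb Z/M\mathbb Z)\times\{y\}$, $y\in\mathcal P$. Each bundle has its own sheet.

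Two perpendicular wires through a common site are *joined by a patch* as follows. In their plane take the square of side $2w+1$ centered at that site, and put a new bit at each of its sites. Add checks that equate neighboring new bits. At each site of the central row and of the central column, add a check that equates the new bit with the bit of the corresponding wire.

Let $\pi$ be a permutation of $\mathcal P$ that changes only coordinate $i$. To *implement* $\pi$ on a given bundle, add a new bundle and a new $i$-sheet. In each plane parallel to $e_1,e_i$ that contains wires of the bundle, $\pi$ acts as a permutation $\hat\pi$ of $\mathcal I$. Choose another permutation $\rho$ of $\mathcal I$. For each $a\in\mathcal I$, join row $a$ of the old bundle to column $\rho(a)$ of the $i$-sheet, and join this column to row $\hat\pi(a)$ of the new bundle.

We choose $\rho$ so that every square of side $2w+1$ contains at most two of the points $(\rho(a),a)$ and at most two of the points $(\rho(a),\hat\pi(a))$. A uniformly random $\rho$ fails to do so with probability at most

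$$2M^2\binom{2w+1}{3}\Big(\frac{2w+1}{|\mathcal I|}\Big)^3\le\frac{Cw^6}{M}<1 .$$

Thus each site lies in at most four of the new patches.

Start with two *input* bundles. Implement $\pi_1,\dots,\pi_5$ on the first and $\pi_6,\dots,\pi_{10}$ on the second, each in $2d-3$ steps. This produces ten *output* bundles. At every site of every line $y\in\mathcal P$, add the check formed by the ten output bits there. Each check that does not belong to a sheet is attached to the site of one of its bits.

The result is a parity system with $K\equiv K(d)$. Let $\xi(\sigma)\in\mathbb F_2^{2n}$ denote the bits of the input wires on the hyperplane $x_1=0$.

LEMMA 4.5. (i) *Every $\xi\in\ker\mathsf A$ extends to a codeword whose input wires have the constant values $\xi$.*

(ii) *For every $\sigma$, at most $2|D(\sigma)|$ input wires are nonconstant, and $|\mathsf A\xi(\sigma)|\le C|D(\sigma)|$.*

PROOF. For (i), transport the values along the wires and patches and apply Lemma 4.3(i) in each sheet.

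For (ii), note that a wire without defects is constant, and that a patch without defects equates its two wires. Ten chains of wires and patches lead from the inputs to a given line $y$. If none of them contains a defect, then $(\mathsf A\xi(\sigma))_y=0$. Each site lies on a bounded number of wires and patches, of which at most two are input wires. Each wire or patch belongs to at most five chains. □

The essential property of the system is that isolated clusters of defects can be removed on every scale

$$a_k\equiv w_{2k},\qquad0\le k\le k_* .$$

Note that $a_{k+1}/a_k=2^{4k+11}$.

LEMMA 4.6. *Let $k<k_*$ and suppose that $D(\sigma)\cap B(z,a_{k+1}/8)\subset B(z,a_k/2)$. Then there is a configuration $\sigma'$ that agrees with $\sigma$ outside $B(z,2a_k)$ and satisfies*

$$D(\sigma')=D(\sigma)\setminus B(z,a_k/2).$$

PROOF. Put $B\equiv B(z,2a_k)$, $B^+\equiv B(z,2a_k+1)$ and $\Sigma\equiv B^+\setminus B$.

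We first repair the sheets. If a plane of a sheet meets $B(z,a_k/2)$, the intersection lies in a $2\times2$ array $Q\subset B$ of $2k$-squares. Since $2a_k+2w_{2k+1}\le a_{k+1}/8$, Lemma 4.3(ii) applies to $Q$. After these changes all sheet checks in $B^+$ hold, and no new sheet check is violated. In particular each wire is constant on its intersection with $B^+$.

The output and patch checks that involve only bits on $\Sigma$ held before, and they still hold. A line that meets $B$ also meets $\Sigma$. Hence all output checks in $B$ hold.

Now let $\Pi$ be a patch that meets $B$. Its side is longer than that of $B^+$. So $\Pi\cap B^+$ is a rectangle, and $\Pi\cap\Sigma$ is a union of sides of this rectangle that includes a horizontal and a vertical side. This set is connected, so the bits of the patch on it have a common value. Give that value to all bits of the patch in $B$.

If the central row or column of $\Pi$ meets $B$, then it also meets $\Sigma$. The corresponding wire therefore has the same value throughout $B^+$. Thus all patch checks involving a bit in $B$ hold. The remaining checks are unchanged. □

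**5. Small eigenvalues and slow loss of memory.** We consider the potential (4.1) of the system just constructed. Let $\delta\in(0,1)$ be a constant depending only on $d$, to be fixed in Section 5.2.

5.1. *Removal of defects.* Starting from $\sigma_0\equiv\sigma(\theta)$, we define configurations $\sigma_1,\dots,\sigma_{k_*}$. Given $\sigma_k$, apply Lemma 4.6 on scale $k$ repeatedly, according to some fixed rule, as long as some defect $z$ satisfies its hypothesis. Call the result $\sigma_{k+1}$, and put $D_k\equiv D(\sigma_k)$. Then $D_{k+1}\subset D_k$, and

$$(5.1)\qquad\text{for each }z\in D_{k+1}\text{ there is }z'\in D_{k+1}\text{ with }a_k/2<|z-z'|\le a_{k+1}/8 .$$

This is the island decomposition of [13, 10]. We need an exponential moment for the number of defects that survive it.

Put $u_k\equiv\exp(-\beta(3/2)^k)$. Here $\beta\ge1$ is so large that $\sum_ku_k\le\delta$ and $u_k(a_{k+1}/a_k)^d\le1/2$ for all $k$. Fix $p\le8^{-1/\delta}$ with $ep\le\exp(-4\cdot3^d\beta)$, and let $\varepsilon\le\varepsilon_0\le1$, with $\varepsilon_0$ as in Lemma 4.1.

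LEMMA 5.1. *For $k\le k_*$,*

$$\int e^{|D_k|}\,d\mu\le\exp\big(u_k(M/a_k)^d\big).$$

PROOF. Call a set $T\subset\mathbb L$ *$k$-dense* if $|T\cap B(z,a_i/2)|\ge2^i$ for all $z\in T$ and all $i\le k$. A union of $k$-dense sets is $k$-dense.

We claim that each $z\in D_k$ belongs to a $k$-dense set $T(z,k)\subset D_0\cap B(z,a_k/4)$. For $k=0$ take $\{z\}$. For the induction step take $z'$ from (5.1) and put $T(z,k+1)\equiv T(z,k)\cup T(z',k)$. The two parts are disjoint, each has at least $2^k$ points, and both lie in $B(z,a_{k+1}/4)$. This proves the claim.

Thus $D_k$ is contained in a $k$-dense subset of $D_0$, and Lemma 4.1 gives

$$(5.2)\qquad\int e^{|D_k|}\,d\mu\le\sum_{T\ k\text{-dense}}(ep)^{|T|},$$

where the empty set is included in the sum.

Partition $\mathbb L$ into nested cubes of sides $a_0,a_1,\dots,a_k$. Let $\nu_i(T)$ be the number of cubes of side $a_i$ that meet $T$. If $T$ is $k$-dense, each of these cubes has at least $2^i$ points of $T$ within distance $a_i/2$. A point lies within this distance of at most $3^d$ cubes. Hence $\nu_i(T)\le3^d2^{-i}|T|$, and

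$$(5.3)\qquad\prod_{i\le k}u_i^{\nu_i(T)}\ge\exp\Big(-3^d\beta|T|\sum_{i\ge0}(3/4)^i\Big)\ge(ep)^{|T|}.$$

Let $Z_j$ be the sum of $\prod_{i\le j}u_i^{\nu_i(T)}$ over all nonempty subsets $T$ of one cube of side $a_j$. Then

$$Z_0=u_0,\qquad Z_{j+1}=u_{j+1}\big((1+Z_j)^{(a_{j+1}/a_j)^d}-1\big).$$

Since $e^{1/2}-1<1$, induction gives $Z_j\le u_j$. By (5.3), the sum in (5.2) is at most $(1+u_k)^{(M/a_k)^d}$. □

5.2. *Metastable states in a cube.*

PROPOSITION 5.2. *There are $m,b,\varepsilon_0,c_0>0$ and $M_0$, depending only on $d$, with the following property. For every power of two $M\ge M_0$ there is a potential on a cube $\Lambda$ of side $M$ that satisfies Assumption 1.1 with $r=1$ and, for all $\varepsilon\le\varepsilon_0$,*

$$(5.4)\qquad\log\mathcal N_\Lambda\big(\exp(-c_0M^{d-1})\big)\ge c_0M^{d-1},$$

$$(5.5)\qquad I(X_0;X_t)\ge c_0M^{d-1}\qquad\text{for }0<t\le\exp(c_0M^{d-1}).$$

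PROOF. We first show that typical configurations are close to approximate solutions of $\mathsf A\xi=0$. Let $\mathcal G$ be the event that

$$|D_k|\le u_k(M/a_k)^d+\delta n\qquad\text{for all }k\le k_*$$

and that at most $\delta nM$ of the $2nM$ bits on the input wires are loose. By Lemmas 5.1 and 4.1, for large $M$,

$$\mu(\mathcal G^c)\le(k_*+1)e^{-\delta n}+2^{2nM}p^{\delta nM}\le\eta\equiv e^{-\delta n/2}.$$

By (4.3), $u_{k_*}\le M^{-d}$. On $\mathcal G$ we therefore have $|D_{k_*}|\le2\delta n$. At most $|D_k|$ repairs are made on scale $k$, and each changes at most $(5a_k)^d$ sites. So the number of sites at which $\sigma_{k_*}$ and $\sigma_0$ differ is at most

$$\sum_{k<k_*}(5a_k)^d|D_k|\le5^d\big(\delta M^d+k_*w^d\delta n\big)\le C\delta nM .$$

Let $\zeta(\vartheta)\equiv\min(1,\max(0,1/2-\cos\vartheta))$ for $\vartheta\in\mathbb T$. This function is $1$-Lipschitz and satisfies $\zeta(\vartheta+\pi)=1-\zeta(\vartheta)$. Moreover $\zeta(\theta_v)=\sigma_v$ unless $v$ is loose. Let $\Phi(\theta)\in[0,1]^{2n}$ be the vector of the averages of $\zeta(\theta_v)$ along the $2n$ input wires. Lemma 4.5(ii) and the preceding bounds show that on $\mathcal G$ the vector $\xi\equiv\xi(\sigma_{k_*})$ satisfies

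$$(5.6)\qquad|\mathsf A\xi|\le C\delta n,\qquad\|\Phi(\theta)-\xi\|_1\le C\delta n .$$

The constant $C$ does not depend on $\delta$. We now fix $\delta$ so that $C\delta\le\alpha\equiv\gamma/5$.

Next we split the approximate solutions into clusters. Let $\mathcal X\equiv\{\xi\in\{0,1\}^{2n}\mid|\mathsf A\xi|\le\alpha n\}$. By Lemma 4.4, the Hamming distance between two points of $\mathcal X$ is either at most $2\alpha n$ or greater than $5\alpha n$. The first alternative is therefore an equivalence relation, and we call its classes *clusters*. For a cluster $\mathcal C$ put

$$f_{\mathcal C}(\theta)\equiv\min\Big(1,\Big(2-\frac{\operatorname{dist}_1(\Phi(\theta),\mathcal C)}{\alpha n}\Big)_+\Big),$$

where $\operatorname{dist}_1$ is the $\ell^1$-distance. These Lipschitz functions have disjoint supports. By (5.6), at each point of $\mathcal G$ one of them equals $1$ and the others vanish, so their gradients vanish almost everywhere on $\mathcal G$. Elsewhere $|\nabla f_{\mathcal C}|^2\le2nM(\alpha nM)^{-2}\le1$ for large $M$. Hence

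$$(5.7)\qquad\sum_{\mathcal C}\|f_{\mathcal C}\|_2^2\ge1-\eta,\qquad\sum_{\mathcal C}\mathcal E(f_{\mathcal C})\le\eta .$$

We now use the symmetries of $F$. Let $\xi_0\in\ker\mathsf A$, and extend it to a codeword by Lemma 4.5(i). Adding $\pi$ to the angles on the support of this codeword preserves $F$, and it carries $f_{\mathcal C}$ to $f_{\mathcal C+\xi_0}$. If $\xi_0\ne0$, then $|\xi_0|>5\alpha n$ by Lemma 4.4, so $\mathcal C+\xi_0\ne\mathcal C$. Since $\dim\ker\mathsf A\ge n$, each $f_{\mathcal C}$ has at least $2^n$ symmetric copies with disjoint supports. In particular,

$$(5.8)\qquad\mu(f_{\mathcal C}>0)\le2^{-n}.$$

By (5.7), some nonzero $f_{\mathcal C}$ satisfies $\mathcal E(f_{\mathcal C})\le2\eta\|f_{\mathcal C}\|_2^2$. The min–max principle, applied to the span of its copies, gives $\mathcal N_\Lambda(2\eta)\ge2^n$.

Finally let $\mathcal R$ be the set of pairs $(\theta,\theta')$ with $f_{\mathcal C}(\theta)f_{\mathcal C}(\theta')>0$ for some $\mathcal C$. By (5.8), $(\mu\otimes\mu)(\mathcal R)\le2^{-n}$. The spectral theorem and (5.7) give, for $t\le e^{\delta n/4}$ and large $M$,

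$$\mathbb P[(X_0,X_t)\in\mathcal R]\ge\sum_{\mathcal C}(f_{\mathcal C},P_tf_{\mathcal C})\ge\sum_{\mathcal C}\big(\|f_{\mathcal C}\|_2^2-t\,\mathcal E(f_{\mathcal C})\big)\ge1-(1+t)\eta\ge\tfrac12 .$$

The data processing inequality for the indicator of $\mathcal R$ yields

$$I(X_0;X_t)\ge\tfrac12n\log2-\log2\ge n/4 .$$

Since $n\ge(M/2)^{d-1}$, both (5.4) and (5.5) hold with $c_0\equiv2^{-d-1}\delta$. □

5.3. *Large volumes.* It remains to place independent cubes side by side.

PROOF OF THEOREM 1.5(ii). Let $M$ be the least power of two with $c_0M^{d-1}\ge2\log(1/\lambda)$. Since $\lambda\le N^{-d}$, we have $M\ge M_0$ for large $N$. If $c\le2^{-d}c_0$, then $M\le N$.

Place $\lfloor N/M\rfloor^d$ disjoint cubes of side $M$ in $\Lambda_N$, each carrying the potential of Proposition 5.2. The eigenvalues of the product include all sums of eigenvalues of the factors. A sum of at most $N^d$ eigenvalues not exceeding $\lambda^2$ is at most $\lambda$. By (5.4),

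$$\log\mathcal N_{\Lambda_N}(\lambda)\ge(N/2M)^dc_0M^{d-1}=2^{-d}c_0|\Lambda_N|/M .$$

As $M\le C(\log1/\lambda)^{1/(d-1)}$, this proves (1.8) after decreasing $c$. □

PROOF OF THEOREM 1.3. Adding $\ell^{-2}$ to $\varphi$, we may assume that $\varphi>0$. Put $c_1\equiv c_0^{1/(d-1)}$ and

$$\omega_k\equiv2^k\varphi(c_12^{k-1})/c_0,\qquad k\ge k_0 .$$

Since $\varphi$ is nonincreasing and integrable, we can choose $k_0$ so large that $2^{k_0}\ge M_0$, $c_12^{k_0-1}\ge1$ and $\sum_{k\ge k_0}\omega_k\le1$.

Cut the positive integers into consecutive intervals with independent lengths, the length $2^k$ having probability proportional to $2^{-k}\omega_k$. The mean length is finite. By the strong law of large numbers, almost surely and for every $k$, the complete intervals of length $2^k$ cover a fraction of $\{1,\dots,N\}$ that tends to $\omega_k/\sum_j\omega_j\ge\omega_k$. Fix such a partition.

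For each interval, tile its product with $\{1,2,\dots\}^{d-1}$ by cubes whose side is the length of the interval. Put the potential of Proposition 5.2 in each cube, and let $F_x=0$ elsewhere. This defines an interaction of range one.

The cubes contained in $\Lambda_N$ evolve independently of each other and of the remaining spins. Mutual information is additive over independent systems. So (5.5) gives, for every $k\ge k_0$,

$$s(t)\ge\omega_k\,c_02^{-k}=\varphi(c_12^{k-1})\qquad\text{for }t\le\exp\big((c_12^k)^{d-1}\big).$$

Given $\ell>c_12^{k_0-1}$, choose $k$ with $c_12^{k-1}<\ell\le c_12^k$. Then

$$s(\exp\ell^{d-1})\ge\varphi(c_12^{k-1})\ge\varphi(\ell),$$

which is (1.5). □
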